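\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of the Erd\H{o}s--Gy\'{a}rf\'{a}s conjecture on monochromatic path covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\setlength{\baselineskip}{15pt}
\maketitle

\begin{abstract}
Erd\H{o}s and Gy\'{a}rf\'{a}s conjectured in 1995 that, however the edges of $K_n$ are coloured red and blue, $\sqrt{n}$ paths of a single colour suffice to cover the vertices. This was proved for $n>20^{40}$ by Pokrovskiy, Versteegen and Williams, and then for all $n$ by Chen and Chen. We give a short, self-contained proof for all $n$.
\end{abstract}

\section{Introduction}

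The study of monochromatic path covers goes back to Gerencs\'{e}r and Gy\'{a}rf\'{a}s \cite{GG}, who noted that one red path and one blue path are enough to cover the vertices of any red-blue edge-coloured complete graph. Many more paths may be needed if they all have to share one colour, even when they are allowed to intersect. Erd\H{o}s and Gy\'{a}rf\'{a}s \cite{EG} found the right order of magnitude.

\begin{theorem}\label{thm:EG}
In any red-blue colouring of the edges of $K_n$, there are at most $2\sqrt{n}$ paths of one colour that together contain every vertex.
\end{theorem}

The standard lower bound is as follows. Put $k=\lfloor\sqrt{n}\rfloor$, fix a set $B$ of $k-1$ vertices, and colour an edge red exactly when it meets $B$. The blue graph has $k$ components, so $k$ blue paths are needed. A red path contains at most $k$ of the $n-k+1>k(k-1)$ vertices outside $B$, so $k$ red paths are needed as well.

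Erd\H{o}s and Gy\'{a}rf\'{a}s conjectured that no colouring is worse than this one (see also \cite{survey}). Pokrovskiy, Versteegen and Williams \cite{PVW} proved the conjecture for $n>20^{40}$, and Chen and Chen \cite{CC} removed the restriction on $n$. The purpose of this paper is to give a simpler proof of the full statement.

\begin{theorem}\label{thm:main}
For every $n\geq 1$ and every red-blue colouring of the edges of $K_n$, there are at most $\lfloor\sqrt{n}\rfloor$ paths of one colour that together contain every vertex.
\end{theorem}

The proof in \cite{PVW} uses a bipartite Ramsey theorem and several bipartite covering lemmas to obtain the bound $\sqrt{n}+O(1)$, and then removes the error term in a second pass. The proof in \cite{CC} builds on lemmas from \cite{GG,EG,PVW}. It proceeds through a case analysis involving red cliques and an auxiliary $3$-uniform hypergraph, and treats $\lfloor\sqrt{n}\rfloor\leq 3$ separately.

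We begin as these proofs do, with a long monochromatic path $P$, say a blue one. We use the induction step of \cite[Lemma~3.1]{PVW}, which deletes the common vertices of a red path and a blue path. As in \cite[Lemma~3.2]{CC}, this step and an argument from \cite{GG,EG} reduce the problem to the case where $P$ misses between $k$ and $2k-2$ vertices. That case takes up most of \cite{CC}, and our contribution is to settle it with two greedy arguments. We sort the vertices outside $P$ by their number of blue neighbours on $P$. If for some $i<k$ the $i$th vertex has at least $i$ such neighbours, then there is a cover by $k$ blue paths. If not, then any $k+1$ consecutive vertices of $P$ lie on a red path, and we get a cover by $k$ red paths. No result from the literature is assumed.

For related problems, we mention that Eugster and Mousset \cite{EM} considered covers using a limited number of colours when more than two are present, and that Liu, Teodomiro and Yang \cite{LTY} proved an analogue of \cref{thm:main} with $\lceil\sqrt{n}\rceil$ cycles. Many further questions are collected in the survey \cite{survey}.

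\section{Preliminaries}

A \emph{red path cover} of an edge-coloured graph is a family of red paths, not necessarily disjoint, whose union contains every vertex; a \emph{blue path cover} is defined in the same way. A single vertex counts as a path of either colour.

Our first lemma will supply the blue covers. Its case $t=1$ is used in \cite[Lemma~3.3]{PVW}, and paths through three vertices outside $P$ appear in \cite{CC}. The greedy rule in the proof resembles the moving-knife procedure for cutting a cake.

\begin{lemma}\label{lem:thread}
Let $t\geq 1$, let $P$ be a path in a graph $G$, and let $W$ be a set of at most $t+1$ vertices outside $P$, each with at least $t$ neighbours on $P$. Then $G$ has a path containing all of $W$.
\end{lemma}

\begin{proof}
Write $P=v_1\ldots v_r$. We first show the following by induction on $j\geq 1$: if $U$ is a set of $j$ vertices outside $P$, each with at least $j$ neighbours among $v_a,\ldots,v_r$, then there is a path that starts at $v_a$, contains $U$, and lies within $U\cup\{v_a,\ldots,v_r\}$.

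For $j=1$, follow $P$ from $v_a$ to a neighbour of the vertex of $U$, and step to that vertex. For $j\geq 2$, choose $u\in U$ whose second neighbour along $v_a\ldots v_r$ comes earliest, and let $v_b$ and $v_c$ be its first and second neighbours there. Every other vertex of $U$ has at most one neighbour among $v_a,\ldots,v_{c-1}$, and hence at least $j-1$ among $v_c,\ldots,v_r$. Induction gives a path $Q$ for $U\setminus\{u\}$ starting at $v_c$, and $v_a\ldots v_b\,u\,Q$ is the required path.

To deduce the lemma, we may assume that $|W|\geq 2$. Let $v_a$ be the first vertex of $P$ with a neighbour $w\in W$. Apply the statement above to $U=W\setminus\{w\}$, and add $w$ at the start of the resulting path.
\end{proof}

Now let $P=v_1\ldots v_r$ be a longest blue path in a red-blue edge-coloured $K_n$, and let $Y$ be the set of vertices outside $P$. No vertex of $Y$ can be attached to an end of $P$ or inserted between two consecutive vertices of $P$. In other words,
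\begin{equation}\label{eq:red}
\text{each $y\in Y$ is joined in red to $v_1$, to $v_r$, and to at least one of $v_i,v_{i+1}$ for all $i<r$.}
\end{equation}
This gives a red path that has many vertices in common with $P$. The next lemma is due to Gerencs\'{e}r and Gy\'{a}rf\'{a}s \cite{GG} and Erd\H{o}s and Gy\'{a}rf\'{a}s \cite{EG} (compare \cite[Lemmas~2.1 and~2.2]{CC}), and we include a proof.

\begin{lemma}\label{lem:overlap}
Let $P=v_1\ldots v_r$ be a longest monochromatic path in a red-blue edge-coloured $K_n$. Suppose that $P$ is blue, that $v_1v_r$ is red, and that $m=n-r\geq 2$. Then $r\geq 2m+1$, and some red path contains at least $m+1$ vertices of $P$. If $r\geq 2m+2$, then some red path contains at least $m+2$ vertices of $P$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of vertices outside $P$, and let $s=\min\{m,\lfloor r/2\rfloor+1\}\geq 2$. The pairs $\{v_{2i},v_{2i+1}\}$ with $1\leq i\leq\lfloor r/2\rfloor-1$ are disjoint and avoid $v_1$ and $v_r$, and there are at least $s-2$ of them.

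We maintain a family of disjoint red paths with their ends in $Y$, starting with $s$ single vertices of $Y$. While there are at least three paths, take one end from each of three of them, and take an unused pair. By \eqref{eq:red}, some vertex of the pair is joined in red to two of these ends, and we merge the corresponding two paths through it. After $s-2$ steps two paths remain, and we join them using the red edge $v_1v_r$. The result is a red path $R$ with both ends in $Y$, which has $s$ vertices in $Y$ and $s$ vertices in $P$.

The choice of $P$ gives $2s\leq r$, so $s=m$, and the number of unused pairs is $\lfloor r/2\rfloor-m+1\geq 1$. By \eqref{eq:red}, we can extend $R$ at one end by a vertex of an unused pair. This red path has $2m+1$ vertices, $m+1$ of them in $P$, and in particular $r\geq 2m+1$. If $r\geq 2m+2$, there is a second unused pair, and we can extend the other end too.
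\end{proof}

\section{Proof of \Cref{thm:main}}

We start with the main case, in which a longest blue path misses between $k$ and $2k-2$ vertices. No induction hypothesis is needed here.

\begin{lemma}\label{lem:main}
Let $k\geq 2$, let $P=v_1\ldots v_r$ be a longest blue path in a red-blue edge-coloured $K_n$, and let $m=n-r$. If
\[
k\leq m\leq 2k-2\qquad\text{and}\qquad k+1\leq r\leq k(k+1),
\]
then $K_n$ has a red or a blue path cover of size at most $k$.
\end{lemma}

\begin{proof}
For a vertex $y$ outside $P$, let $d(y)$ be its number of blue neighbours on $P$. Label these vertices $y_1,\ldots,y_m$ so that $d(y_1)\leq\cdots\leq d(y_m)$.

Suppose first that $d(y_i)\geq i$ for some $1\leq i\leq k-1$. Since
\[
(k-i)(i+1)=(2k-1-i)+(i-1)(k-1-i)\geq m-i+1,
\]
we can split $y_i,\ldots,y_m$ into at most $k-i$ sets of size at most $i+1$. By \cref{lem:thread}, each set lies on a blue path. These paths, together with $P$ and the single vertices $y_1,\ldots,y_{i-1}$, form a blue path cover of size at most $k$. We may therefore assume that
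\begin{equation}\label{eq:degrees}
d(y_i)\leq i-1\qquad\text{for all } 1\leq i\leq k-1.
\end{equation}

As $k+1\leq r\leq k(k+1)$, we can write $V(P)=T_1\cup\cdots\cup T_k$, where each $T_j$ consists of exactly $k+1$ consecutive vertices of $P$, with $v_1\in T_1$ and $v_r\in T_k$. These sets may overlap or coincide. By \eqref{eq:red}, every vertex outside $P$ has at least two red neighbours in each $T_j$: either $k\geq 3$ and $T_j$ contains two disjoint pairs of consecutive vertices, or $k=2$ and $T_j$ consists of an end of $P$ and one such pair. As $1\leq m-k+1\leq k$, we can also choose $z_1,\ldots,z_k$, with repetitions allowed, so that $\{z_1,\ldots,z_k\}=\{y_k,\ldots,y_m\}$.

It now suffices to find, for each $j$, a red path containing $T_j\cup\{y_1,\ldots,y_{k-1},z_j\}$. View $T_j$ as a family of $k+1$ single-vertex paths, and merge two of them through $z_j$. This leaves $k$ disjoint red paths with their ends in $T_j$. We add $y_{k-1},y_{k-2},\ldots,y_1$ in this order, reducing the number of paths by one each time. When we reach $y_i$, there are $i+1$ paths. Choose one end of each. By \eqref{eq:degrees}, at least two of these $i+1$ ends are joined to $y_i$ in red, so we can merge two paths through $y_i$, and all ends remain in $T_j$. Once $y_1$ has been added, we have a single red path, as required.
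\end{proof}

If $P$ misses more vertices, then \cref{lem:overlap} lets us apply induction.

\begin{proof}[Proof of \cref{thm:main}]
We use induction on $n$. For $n\leq 3$ there is a monochromatic spanning path, so let $n\geq 4$ and put $k=\lfloor\sqrt{n}\rfloor\geq 2$. Then $n\leq k^2+2k$. Let $P=v_1\ldots v_r$ be a longest monochromatic path, which we may assume is blue, and note that $r\geq 2$. Let $Y$ be the set of the other $m=n-r$ vertices. If $m\leq k-1$, then $P$ and the single vertices of $Y$ form a blue path cover of size at most $k$. So we may assume that $m\geq k$, and hence that $r\leq k(k+1)$.

Suppose that $v_1v_r$ is blue. Then every vertex of $P$ is an end of a blue path with vertex set $V(P)$, so all edges between $V(P)$ and $Y$ are red. We must have $r\geq m+1$, as otherwise these edges would contain a red path on $2r$ vertices. Any $m+1$ vertices of $P$ lie on a red path together with all of $Y$, and $r\leq k(m+1)$, so $k$ such paths cover $K_n$.

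We may thus assume that $v_1v_r$ is red, so that \cref{lem:overlap} applies. In particular $r\geq 2m+1\geq k+1$, and if $m\leq 2k-2$, then we are done by \cref{lem:main}.

Finally, let $m\geq 2k-1$. Let $R$ be a red path for which $S=V(R)\cap V(P)$ is as large as possible. By \cref{lem:overlap}, $|S|\geq m+1\geq 2k$. We claim that $n-|S|<k^2$. Otherwise $n=k^2+2k$ and $|S|=m+1=2k$, and the last part of \cref{lem:overlap} forces $r=2m+1$. But then $k^2+2k=3m+1=6k-2$, that is, $(k-2)^2=2$, which is impossible for an integer $k$.

By induction, $K_n-S$ therefore has a red or a blue path cover of size at most $k-1$. Adding $R$ in the first case, or $P$ in the second, gives a cover of $K_n$ by at most $k$ paths of one colour.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CC}
H.~Chen and Y.~Chen.
\newblock On monochromatic path covers conjecture of Erd\H{o}s--Gy\'{a}rf\'{a}s.
\newblock arXiv:2607.21915, 2026.

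\bibitem{EG}
P.~Erd\H{o}s and A.~Gy\'{a}rf\'{a}s.
\newblock Vertex covering with monochromatic paths.
\newblock \emph{Math. Pannon.}, 6(1):7--10, 1995.

\bibitem{EM}
M.~Eugster and F.~Mousset.
\newblock Vertex covering with monochromatic pieces of few colours.
\newblock \emph{Electron. J. Combin.}, 25(3):P3.33, 2018.

\bibitem{GG}
L.~Gerencs\'{e}r and A.~Gy\'{a}rf\'{a}s.
\newblock On Ramsey-type problems.
\newblock \emph{Ann. Univ. Sci. Budapest. E\"{o}tv\"{o}s Sect. Math.}, 10:167--170, 1967.

\bibitem{survey}
A.~Gy\'{a}rf\'{a}s.
\newblock Vertex covers by monochromatic pieces---a survey of results and problems.
\newblock \emph{Discrete Math.}, 339:1970--1977, 2016.

\bibitem{LTY}
X.-C. Liu, J.~Teodomiro, and X.~Yang.
\newblock Sharp same-color cycle covers in two-colored complete graphs.
\newblock arXiv:2608.27331, 2026.

\bibitem{PVW}
A.~Pokrovskiy, L.~Versteegen, and E.~Williams.
\newblock A proof of a conjecture of Erd\H{o}s and Gy\'{a}rf\'{a}s on monochromatic path covers.
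\newblock \emph{J. Combin. Theory Ser. B}, 2026.

\end{thebibliography}

\end{document}
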